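\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\cc{\mathtt c}
\def\bc{\bar{\mathtt c}}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\upi{\underline\pi}

\title[Analytic densities in the Sudakov decomposition]{Analytic conditional densities in the Sudakov decomposition for convex costs}
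\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cc:\R^d\to[0,+\infty]$ be any convex l.s.c.\ function, and let $\upi$ be an optimal plan for the cost $\cc(y-x)$, with absolutely continuous first marginal and compactly supported second marginal. We construct a Sudakov decomposition of $\upi$ into relatively open indecomposable cells on which the conditional densities of the Lebesgue measure are \emph{positive and real analytic}. In the directions of transport their derivatives obey bounds which depend only on $d$, and on an $h$-dimensional cell their power $1/(d-h)$ is concave. This strengthens a theorem of Bardelloni and Bianchini, which gives absolute continuity for finite superlinear costs.

The cells need not depend in a Lipschitz way on the point. The main tool, which replaces the area formula, is a covering theorem for tubes whose sections are Macbeath regions of $\epi\cc$.
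\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a convex l.s.c.\ function $\cc:\R^d\to[0,+\infty]$ and $\mu,\nu\in\mathcal P(\R^d)$ with $\mu\ll\LL^d$, we consider the problem
\begin{equation}\label{E_problem}
\min\bigg\{\int\cc(y-x)\,\pi(dx\,dy),\ \pi\in\Pi(\mu,\nu)\bigg\},
\end{equation}
whose value is assumed to be finite.

Sudakov \cite{Su} proposed to split such problems along locally affine cells on which the cost is affine. The delicate point is the disintegration of $\LL^d$, which can be atomic for a general Borel family of disjoint segments \cite{AKP}. Absolute continuity of the conditional measures was proved by Caravenna \cite{Car} for strictly convex norms, by Bianchini and Daneri \cite{BD} for all norms, and by Bardelloni and Bianchini \cite[Theorem 1.1]{BB} for finite convex costs with superlinear growth. These proofs rest on area estimates (see also \cite{BG,CD}), which give at most Lipschitz control of the densities. We show that the densities are in fact analytic, with no further hypothesis on $\cc$.

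We need some terminology. For $v\in\dom\cc$, let $O(v)$ be the projection on $\R^d$ of the extremal face of $\epi\cc$ having $(v,\cc(v))$ in its relative interior. The sets $O(v)$ are the \emph{faces} of $\cc$. Given a plan $\upi$ and a Borel partition $\{S_\a\}$ of a set of full $\mu$-measure, $\Pi(\mu,\{\underline\nu_\a\})$ is the set of plans whose conditional probabilities on the sets $S_\a\times\R^d$ have the same marginals as those of $\upi$. A \emph{carriage} of a plan is a Borel set on which it is concentrated. A set $S$ is \emph{$(\Gamma,O)$-cyclically connected} if any two of its points occur among the $x_i$ of a cycle $(x_i,y_i)\in\Gamma$, $i\in\mathbb Z/k\mathbb Z$, with $y_{i+1}-x_i\in O$.

\begin{theorem}\label{T_main}
Assume that $\nu$ has compact support, and let $\upi$ be optimal for \eqref{E_problem}. There is a Borel family of disjoint sets $S_\a\subset\R^d$ and of faces $O_\a$ of $\cc$ such that, with $h=h(\a):=\dim O_\a$:
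\begin{enumerate}
\item $S_\a$ is relatively open in an $h$-dimensional plane parallel to $O_\a$;
\item $\mu(\R^d\setminus\bigcup_\a S_\a)=0$;
\item there are a $\sigma$-finite measure $\eta$ and a Borel function $\rho$, \emph{positive and real analytic on every $S_\a$}, such that
\[
\LL^d\llcorner_{\bigcup_\a S_\a}=\int\rho\,\HH^{h}\llcorner_{S_\a}\,\eta(d\a);
\]
\item a plan $\pi\in\Pi(\mu,\{\underline\nu_\a\})$ is optimal iff it is concentrated on $\bigcup_\a\{(x,y):x\in S_\a,\ y-x\in O_\a\}$;
\item for every carriage $\Gamma$ of an optimal $\pi\in\Pi(\mu,\{\underline\nu_\a\})$ there is a $\mu$-negligible set $N$ such that each $S_\a\setminus N$ is $(\Gamma,O_\a)$-cyclically connected.
\end{enumerate}
\end{theorem}

The quantitative version is stated in space-time. Set $C(O):=\{(t,tv):t>0,\ v\in O\}$, and write $Z(t)$ for the slice of $Z\subset\R\times\R^d$ at time $t$.

\begin{theorem}\label{T_spacetime}
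In Theorem \ref{T_main} one can take $S_\a=Z_\a(0)$, where the sets $Z_\a\subset\R\times\R^d$ are disjoint and relatively open in $(h+1)$-planes parallel to $C(O_\a)$. The function $\rho$ extends to a positive analytic function on each $Z_\a$, and for every $t$
\[
\LL^d\llcorner_{\bigcup_\a Z_\a(t)}=\int\rho(t,\cdot)\,\HH^h\llcorner_{Z_\a(t)}\,\eta(d\a).
\]
If $q\in C(O_\a)$ and the segment $[z-q,z+q]$ lies in $Z_\a$, then $\rho^{1/(d-h)}$ is concave on it ($\rho$ is constant on it if $h=d$), and
\begin{equation}\label{E_cauchy}
|\partial_q^j\rho(z)|\le K^j\,j!\,\rho(z),\qquad j\ge1,
\end{equation}
where $K$ depends only on $d$.
\end{theorem}

We compare these statements with \cite{BB}.

First, Point (3) replaces absolute continuity by analyticity. When $\epi\cc$ has an extreme point, as in the superlinear case, the uncovered points of $\R^d$ can be added as $0$-dimensional cells. The partition then covers $\R^d$, as in \cite{BB}.

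Second, $\cc$ may be infinite and need not grow. An extension of the decomposition to such costs is outlined without proof in \cite[Remark 1.6]{BB}; for convex constraints see also \cite{JS}.

Third, the proof in \cite{BB} is written for compactly supported marginals, and \cite[Remark 1.3]{BB} indicates an exhaustion argument for the general case. We allow any $\mu\ll\LL^d$, but the assumption on $\nu$ cannot simply be dropped. In Example \ref{Ex_unbounded}, $\cc$ is finite and superlinear and no partition satisfies (1), (2) and (4).

For uniformly convex norms of class $C^2$, the Steiner formula of Hug and Santilli \cite{HS} gives polynomial densities along the rays of a distance function. There the rays form a countably Lipschitz family, so that the area formula applies. This structure is absent in our setting. For instance, let $V\subset\R^3$ be a truncated circular cone and $\cc=\dist(\cdot,V\times[0,1])^2$ on $\R^4$. Move $x$ by $(g(x_4),0)$, where $g$ is \emph{any} Borel map whose values are midpoints of generators of $V$. The plan has zero cost, and (4), (5) force the cells to be one-dimensional and parallel to $(g(x_4),0)$.

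Concavity along one-dimensional rays is familiar from needle decompositions \cite{Kl,CM}, and our proof of it adapts McCann's argument \cite{McC}. The exponent is optimal. Indeed, let $1\le h<d$, $\cc(v)=|v'|$ with $v=(v',v'')\in\R^{d-h+1}\times\R^{h-1}$, and $\nu=\delta_0$. Then $\rho$ is proportional to $|x'|^{d-h}$.

\begin{remark}
We expect $\rho$ to be locally a polynomial of degree at most $d-h$ on each cell, for every convex cost. We do not prove this.
\end{remark}

\subsection{Description of the approach}

Slicing the cells transversally, we reduce to a family of disjoint optimal rays $\gamma$, along which the Lebesgue measure is transported with a Jacobian $J(\gamma,t)$. Suppose that we find a thin convex tube with two properties: it is almost filled by rays, and every ray meeting it has bounded velocity in the affine frame which makes the tube round. Integrating a bump function over the rays then approximates $1/J$. Each time derivative falls on the bump function and costs a bounded factor, which gives analyticity.

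The tubes may be arbitrarily eccentric, so the classical covering theorems do not produce them. We take as their sections the regions of Macbeath \cite{Mac}, used for cap coverings in \cite{ELR}. If two tubes cross, joining the beginning of one to the end of the other gives a tube which dominates both. We show that the tubes which cannot be substantially enlarged in this way carry a fixed fraction of the volume.

The construction of the partition follows the scheme of \cite{BD,BB}: space-time formulation, Lax formula, and reduction of the dimension by a function which encodes the reachable sets (see also \cite{BC}). We give complete proofs, since we need more than the statements of those papers.

\subsection{Structure of the paper}

Section \ref{S_not} fixes the notation and Section \ref{S_area} contains the area estimate. The covering theorem is proved in Section \ref{S_cover} and applied to the Jacobian in Section \ref{S_anal}. Section \ref{S_part} associates a partition with analytic densities to a potential, and Section \ref{S_pot} constructs the potentials. Section \ref{S_proof} concludes the proofs and gives the example with unbounded target.

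\section{General notations and definitions}\label{S_not}

We write $|A|$ for the Lebesgue measure of $A$ and $\ri A$ for its relative interior. The function $\chi_A$ is the characteristic function of $A$, while $\ind_A$ equals $0$ on $A$ and $+\infty$ elsewhere. For $\gamma=(x,y)$ we set $v_\gamma=y-x$ and $\gamma(t)=e_t(\gamma)=x+tv_\gamma$.

Put $\bc(t,x):=t\,\cc(x/t)$ for $t>0$; this function is subadditive. For $q=(t,x)\in C(\dom\cc)$ we write $O(q):=O(x/t)$. The following facts on faces are elementary.
\begin{itemize}
\item[(F1)] $O(v)$ is closed and convex, $\cc$ is affine on it, and $O(v')=O(v)$ iff $v'\in\ri O(v)$. Nested faces of equal dimension coincide.
\item[(F2)] If $\bc(q+q')=\bc(q)+\bc(q')<\infty$, then $O(q)\cup O(q')\subset O(q+q')$.
\end{itemize}

Closed sets carry the Effros Borel structure. For measurability we use the Arsenin--Kunugui theorem \cite[Theorem 35.46]{Ke}: a Borel set with $\sigma$-compact sections has a Borel projection and a Borel selection.

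\begin{definition}\label{D_part}
A \emph{directed partition} in $\R\times\R^m$ is a Borel set $Z$ with a Borel map onto a standard Borel space of labels $\a$, together with closed convex sets $D_\a\subset\R^m$ depending in a Borel way on $\a$. Each fibre $Z_\a$, called a \emph{cell}, is required to be relatively open in a translate $P_\a$ of $\operatorname{span}C(D_\a)$. We put $h=h(\a):=\dim D_\a$.

The partition is \emph{analytic} (with constant $K$) if there are a $\sigma$-finite $\eta$ and a Borel $\rho\ge0$ such that:
\begin{itemize}
\item[(a)] $\LL^m\llcorner_{Z(t)}=\int\rho(t,\cdot)\HH^h\llcorner_{Z_\a(t)}\eta(d\a)$ for every $t$;
\item[(b)] on each connected component of a cell, $\rho$ is either identically zero, or positive and analytic;
\item[(c)] if $q\in C(D_\a)$ and $[z-q,z+q]\subset Z_\a$, then $\rho^{1/(m-h)}$ is concave on this segment ($\rho$ is constant on it if $h=m$) and \eqref{E_cauchy} holds.
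\end{itemize}
\end{definition}

\section{Rigid families of rays and the area estimate}\label{S_area}

In this section $\cc:\R^n\to[0,\infty]$ is convex and l.s.c., and $n\ge1$.

\begin{lemma}\label{L_area}
Let $\mu_0,\mu_1$ be compactly supported measures with the same mass and finite transport cost. Assume $\mu_0\le\LL^n$ and $\kappa^n\mu_1\le\LL^n$ for some $\kappa\ge0$. Then some optimal plan $\pi$ satisfies
\[
(1-t+t\kappa)^n(e_t)_\sharp\pi\le\LL^n,\qquad 0\le t<1.
\]
\end{lemma}

\begin{proof}
Suppose first that $\cc$ is smooth with positive definite Hessian. The optimal plan is induced by a map $T$ with $\nabla\cc(T(x)-x)=\nabla\phi(x)$, where $\phi(x)=\max_y\{\psi(y)-\cc(y-x)\}$ is a locally semiconvex Kantorovich potential. By Alexandrov's theorem, $T$ is approximately differentiable $\mu_0$-a.e., with
\[
DT=(D^2\cc)^{-1}(D^2\cc+D^2\phi),\qquad D^2\cc+D^2\phi\ge0.
\]
So the eigenvalues of $DT$ are real and nonnegative. If $f\le1$ is the density of $\mu_0$, the area formula gives $\det DT\ge\kappa^nf$. Hence $T_t=(1-t)\mathrm{id}+tT$ satisfies
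\[
(\det DT_t)^{1/n}\ge1-t+t(\det DT)^{1/n}\ge(1-t+t\kappa)f^{1/n}.
\]
By cyclical monotonicity and strict convexity, $T_t$ is injective on a set of full measure. The area formula gives the claim.

In general, take Lipschitz convex functions $\cc_k\uparrow\cc$. Approximate $\cc_k$ within $1/k$ on $\supp\mu_1-\supp\mu_0$ by a cost of the previous kind, with optimal plan $\pi_k$. A weak limit point $\pi$ satisfies the estimate. It is optimal because, for each $j$, $\int\cc_j\,d\pi\le\limsup_k\int\cc_k\,d\pi_k$, and the right hand side is at most the optimal cost.
\end{proof}

\begin{definition}
Assume $\inter\dom\cc\ne\emptyset$. A Borel set $\Gamma\subset\R^n\times\R^n$ is \emph{rigid} if $O(v_\gamma)=\{v_\gamma\}$ for all $\gamma\in\Gamma$, and there are Borel functions $\phi,\psi:\Gamma\to\R$ such that
\begin{equation}\label{E_rigid}
\psi(\gamma')-\phi(\gamma)\le\cc\big(\gamma'(1)-\gamma(0)\big),\qquad\text{with equality iff }\gamma=\gamma'.
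\end{equation}
\end{definition}

If $\gamma(t)=\gamma'(t)$, then by convexity exchanging the end points does not increase the sum of the two costs, so $\gamma=\gamma'$ by \eqref{E_rigid}. Thus $e_t$ is injective on $\Gamma$ for $t\in[0,1]$, and
\[
\sigma_t(A):=|e_t(A)|
\]
is a $\sigma$-finite Borel measure on $\Gamma$.

\begin{lemma}\label{L_concave}
If $\Gamma$ is rigid and $\kappa^n\sigma_0\le\sigma_1$ on a Borel set $A$, then $(1-t+t\kappa)^n\sigma_0\le\sigma_t$ on $A$. The same holds with time reversed.
\end{lemma}

\begin{proof}
Let $A'\subset A$ be compact, with $\phi,\psi$ bounded on it. By \eqref{E_rigid}, $\sigma_0\llcorner_{A'}$ is the only optimal plan between its marginals. Lemma \ref{L_area} gives $(1-t+t\kappa)^n\sigma_0(A')\le|e_t(A')|$. We conclude by inner regularity.
\end{proof}

\section{A covering theorem for Macbeath tubes}\label{S_cover}

Let $Q\subset\R^N$ be compact and convex with nonempty interior, and let $X,Y\subset\R^N$ be compact. Set $I:=[\frac13,\frac23]$ and
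\[
G:=\{(x,y)\in X\times Y:y-x\in Q\},\qquad\Omega_t:=(X+tQ)\cap(Y-(1-t)Q).
\]
For $g=(x,y)\in G$ define the Macbeath region and the tube
\[
M_g:=(Q-v_g)\cap(v_g-Q),\qquad T_g:=\big\{(t,z):t\in I,\ z\in g(t)+\tfrac16M_g\big\}.
\]
The set $M_g$ is convex and symmetric, $T_g(t)\subset\Omega_t$, and
\begin{equation}\label{E_diamond}
(x+\tfrac12Q)\cap(y-\tfrac12Q)=g(\tfrac12)+\tfrac12M_g.
\end{equation}

\begin{proposition}\label{P_cover}
There are constants $K,L$ depending only on $N$, and a countable set $\mathcal G\subset G$ of pairs with $|M_g|>0$, such that:
\begin{enumerate}
\item the tubes $T_g$, $g\in\mathcal G$, are disjoint;
\item if $g\in\mathcal G$, $g'\in G$ and $(t,g'(t))\in T_g$ for some $t$, then $v_{g'}-v_g\in LM_g$;
\item $|\Omega_{1/2}|\le K\sum_{g\in\mathcal G}|M_g|$.
\end{enumerate}
\end{proposition}

We use two facts on convex sets. The first is a variant of Kneser's inequality \cite{Kn}.

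\begin{lemma}\label{L_kneser}
Let $X$ be compact, $Q$ compact and convex, $p\in Q$, $0<\delta<1$ and $Q_\delta:=(1-\delta)Q+\delta p$. Then $|(X+Q)\setminus(X+Q_\delta)|\le N\delta|X+Q|$.
\end{lemma}

\begin{proof}
It suffices to show that $|X+Q_\delta|\ge(1-\delta)^N|X+Q|$. Let first $X=\{x_i\}$ be finite. Send $z\in X+Q$ to $(1-\delta)z+\delta(x_i+p)$, where $i$ is the least index with $z\in x_i+Q$. If $z=x_i+q$ and $z'=x_j+q'$ have the same image, then $z=x_j+(1-\delta)q'+\delta q\in x_j+Q$, and likewise $z'\in x_i+Q$. So $i=j$ and the map is injective, which proves the inequality.

In general, apply this to a finite $\varepsilon$-net of $X$ and to the closed $\varepsilon$-neighbourhood of $Q$, and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{L_volume}
If $M\subset M'$ are symmetric convex bodies and $|M'|\le\lambda|M|$, then $M'\subset N\lambda M$.
\end{lemma}

\begin{proof}
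Let $w\in\partial M$ and $sw\in M'$, $s>0$. Denote by $P$ the projection along $w$. The longest chords parallel to $w$ pass through the origin, and their length is concave on the projection. Hence $|M|\le2|w|\HH^{N-1}(PM)$ and $|M'|\ge\frac2Ns|w|\HH^{N-1}(PM')$, so that $s\le N\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_cover}]
We abbreviate $v_g,M_g$ to $v,M$, and similarly for $g'$, $g''$, $g_k$. Write $g\prec g''$ if
\[
M\subset6M''\qquad\text{and}\qquad x''-x,\ y''-y\in6M''.
\]

\emph{Step 1: crossing tubes.} Suppose that $T_g$ meets $T_{g'}$. Then $g'(t)-g(t)=\frac16(m+m')$ for some $t\in I$, $m\in M$, $m'\in M'$. The pair $g'':=(x,y')$ has velocity
\[
v''=tv+(1-t)v'+\tfrac16(m+m').
\]
For $s\in[0,1]$, the set $Q$ contains $s(v+M)+(1-s)(v'+M')$. Taking $s=t$ shows that $v''+\frac16(M+M')\subset Q$. Taking $s=t\pm\frac16$ shows that $v''\pm\frac16(v'-v)\in Q$. Thus $g''\in G$ and
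\begin{equation}\label{E_amalgam}
M+M'\subset6M'',\qquad v'-v\in6M''.
\end{equation}
Moreover $y'-y=v''-v\in5M''$, so $g\prec g''$.

\emph{Step 2: stable pairs.} Let $\Lambda:=2^N6^{N^2}$ and $L:=N6^N\Lambda$. Call $g$ \emph{stable} if $|M|>0$ and $|M''|\le\Lambda|M|$ whenever $g\prec g''$. In that case $6M''\subset LM$ by Lemma \ref{L_volume}. So, if $g$ is stable and $T_g$ meets $T_{g'}$, then \eqref{E_amalgam} gives
\begin{equation}\label{E_engulf}
M'\subset LM,\qquad v'-v\in LM,\qquad x'-x,\ y'-y\in LM.
\end{equation}
The last inclusion follows from the first two, since $\frac16(1+L)+\frac23L\le L$.

Let $\mathcal G$ be a maximal family of stable pairs with disjoint tubes. It is countable and satisfies (1) and (2). For every stable $g'$ there is $g\in\mathcal G$ for which \eqref{E_engulf} holds.

\emph{Step 3: chains.} For $z\in\Omega_{1/2}$ let
\[
\omega(z):=\sup\big\{|M_g|:g\in G,\ z\in g(\tfrac12)+\tfrac12M_g\big\}.
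\]
By Lemma \ref{L_kneser}, a.e.\ point of $X+\frac12Q$ lies in $X+\frac12\inter Q$. Hence $\omega>0$ a.e., by \eqref{E_diamond}.

Given $z$ with $\omega(z)>0$, choose a competitor $g_0$ with $|M_0|\ge\omega(z)/2$. As long as $g_j$ is not stable, choose $g_{j+1}\succ g_j$ with $|M_{j+1}|>\Lambda|M_j|$. Volumes are bounded, so we reach a stable $g_k$, $k\ge0$. We have $M_j\subset6^{k-j}M_k$, and therefore $x_k-x_0,\ y_k-y_0\in2\cdot6^kM_k$.

Take $g\in\mathcal G$ satisfying \eqref{E_engulf} with $g'=g_k$, and put $R:=3L6^k$. Then
\begin{equation}\label{E_chain}
M_0\subset RM,\qquad x_0-x,\ y_0-y\in RM,\qquad\omega(z)\le2L^N\Lambda^{-k}|M|.
\end{equation}
Let $P(g,k)$ be the set of points $z$ which lead to the given $g$ and $k$.

\emph{Step 4: long chains are rare.} Put $X':=X\cap(x+RM)$ and $Q':=Q\cap(v+3RM)$. By \eqref{E_chain},
\[
P(g,k)\subset X'+\tfrac12Q'\subset g(\tfrac12)+3RM.
\]
Let $\delta:=5L\Lambda^{-k/N}$, and assume $\delta<1$. Suppose that $z\in P(g,k)$ can be written as $z=x'+\frac12((1-\delta)w+\delta v)$ with $x'\in X'$, $w\in Q'$. Since $y_0-z\in\frac12Q$ and $v+M\subset Q$, we get $y_0-x'+\frac\delta2M\subset Q$. By \eqref{E_diamond}, the pair $(x',y_0)$ is a competitor for $\omega(z)$. Thus $\omega(z)\ge(\delta/2)^N|M|$, contradicting \eqref{E_chain}.

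Lemma \ref{L_kneser} therefore bounds the outer measure of $P(g,k)$ by
\[
N\delta(3R)^N|M|=5NL(9L)^N\,2^{-k}|M|.
\]
The same bound is trivial if $\delta\ge1$. Summing over $k$ and $g$ gives (3).
\end{proof}

\section{Analyticity of the Jacobian along rays}\label{S_anal}

For $K>0$ let $\mathcal A_K\subset C(I)$ be the closed set of functions whose distributional derivatives satisfy $\|f^{(j)}\|_\infty\le K^jj!$ for all $j\ge1$.

\begin{proposition}\label{P_anal}
Let $\Gamma\subset\R^n\times\R^n$ be rigid and $\sigma:=\sigma_{1/2}$. Assume that $\sigma_t=J(\cdot,t)\sigma$ for $t\in I$, where $J\ge(2/3)^n$ is Borel and continuous in $t$. Then $1/J(\gamma,\cdot)\in\mathcal A_K$ for $\sigma$-a.e.\ $\gamma$, with $K=K(n)$.
\end{proposition}

\begin{proof}
Subsets of rigid sets are rigid. By Lusin's theorem it therefore suffices to find \emph{one} $\gamma_0$ with $1/J(\gamma_0,\cdot)\in\mathcal A_K$, under the additional assumptions that $\Gamma$ is compact, $\sigma(\Gamma)>0$, and $\phi$, $\psi$, $\gamma\mapsto J(\gamma,\cdot)\in C(I)$ are continuous.

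Let $N=n+1$. Let $Q$ be the intersection of $\epi\cc$ with a closed ball, so large that $Q$ has interior points and contains all $(v_\gamma,\cc(v_\gamma))$. For $0<r<1$ and $s\in[0,r]$, lift $\gamma$ to
\[
g_{\gamma,s}:=\big((\gamma(0),\phi(\gamma)+s),\ (\gamma(1),\psi(\gamma)+s)\big).
\]
Let $X,Y$ be the sets of initial and final points of these pairs, and use the notation of Section \ref{S_cover}. Then $g_{\gamma,s}\in G$. The set $E_t$ of all points $g_{\gamma,s}(t)$ is contained in $\Omega_t$. Moreover, with $\hat\sigma:=\sigma\otimes\LL^1\llcorner_{[0,r]}$,
\begin{equation}\label{E_push}
(\gamma,s)\mapsto g_{\gamma,s}(t)\quad\text{sends }J(\cdot,t)\hat\sigma\text{ to }\LL^N\llcorner_{E_t}.
\end{equation}

\emph{Step 1: $\int_I|\Omega_t\setminus E_t|\,dt=o(r)$ as $r\to0$.} Define
\begin{align*}
u_t^-(w)&:=\min_\gamma\big\{\phi(\gamma)+\bc(t,w-\gamma(0))\big\},\\
u_t^+(w)&:=\max_\gamma\big\{\psi(\gamma)-\bc(1-t,\gamma(1)-w)\big\}.
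\end{align*}
By \eqref{E_rigid}, $u_t^+\le u_t^-$. If $(w,\lambda)\in\Omega_t$, then $w$ lies in a fixed ball $B$ and $u_t^-(w)\le\lambda\le u_t^+(w)+r$.

Suppose in addition that $u_t^-(w)=u_t^+(w)$. By \eqref{E_rigid}, the minimum and the maximum are attained at the same $\gamma$. By (F2) and $O(v_\gamma)=\{v_\gamma\}$, we have $w=\gamma(t)$. So $(w,\lambda)\in E_t$. Therefore
\[
|\Omega_t\setminus E_t|\le r\,\big|\{w\in B:0<u_t^-(w)-u_t^+(w)\le r\}\big|,
\]
and the claim follows by dominated convergence.

\emph{Step 2: an almost filled tube.} Proposition \ref{P_cover} provides disjoint tubes for which $\sum|M_g|$ is at least a dimensional multiple of $|E_{1/2}|=r\sigma(\Gamma)$. By Step 1 we can choose $g_r\in\mathcal G$, with Macbeath region $M_r$, such that
\begin{equation}\label{E_filled}
\int_I\big|\big(g_r(t)+\tfrac16M_r\big)\setminus E_t\big|\,dt=o(|M_r|).
\end{equation}
Along a sequence $r\to0$, the pairs $g_r$ converge. The velocity of the limit lies in $\epi\cc$, so by \eqref{E_rigid} the limit is $g_{\gamma_0,0}$ for some $\gamma_0\in\Gamma$. This velocity is an extreme point of $Q$, hence $\operatorname{diam}M_r\to0$. By Proposition \ref{P_cover}(2), all $\gamma$ having a lift which meets $T_{g_r}$ converge uniformly to $\gamma_0$.

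\emph{Step 3: the derivatives.} By John's theorem there is a linear map $A_r$ with $A_r\bar B_1\subset\frac16M_r\subset\sqrt NA_r\bar B_1$. For $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, set
\[
f_r(t):=\frac1{|\det A_r|}\int\varphi\Big(A_r^{-1}\big(g_{\gamma,s}(t)-g_r(t)\big)\Big)\,\hat\sigma(d\gamma\,ds).
\]
If we insert the factor $J(\gamma,t)$ in the integral, the resulting function tends to $1$ in $L^1(I)$, by \eqref{E_push} and \eqref{E_filled}. By Step 2, $J(\gamma,t)/J(\gamma_0,t)\to1$ uniformly where the integrand is nonzero. Hence $f_r\to1/J(\gamma_0,\cdot)$ in $L^1(I)$.

The argument of $\varphi$ is affine in $t$. When it lies in $B_1$, its speed is at most $6\sqrt NL$, by Proposition \ref{P_cover}(2). By \eqref{E_push}, this happens on a set of $\hat\sigma$-measure at most $(3/2)^n|B_1||\det A_r|$. Thus
\[
\|f_r^{(j)}\|_\infty\le(3/2)^n|B_1|\,(6\sqrt NL)^j\,\|D^j\varphi\|_\infty,
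\]
and the same bound holds for the limit, which does not depend on $\varphi$.

For a given $j$, take for $\varphi$ the convolution of a fixed mollifier of radius $1/2$ with $j$ mollifiers of radius $1/(2j)$, as in \cite[Section 1.3]{Ho}. Putting one derivative on each of the latter gives $\|D^j\varphi\|_\infty\le(K_Nj)^j$. Since $j^j\le e^jj!$, the proof is complete.
\end{proof}

\section{The directed partition generated by a potential}\label{S_part}

Let $\cc:\R^m\to[0,\infty]$, $m\ge1$, be convex and l.s.c.\ with $\inter\dom\cc\neq\emptyset$, and let $D$ be the closure of $\dom\cc$. Let $Y\subset\R^m$ be compact and $\psi:Y\to[-\infty,+\infty]$ u.s.c. We write $\hat y:=(1,y)$.

Let $\mathcal U$ be the open set of points $z=(t,x)$, $t<1$, such that $\psi<+\infty$ on $Y\cap(x+(1-t)D)$. On $\mathcal U$ define, by the Lax formula,
\[
u(z):=\max\big\{\psi(y)-\bc(\hat y-z):y\in Y\cap(x+(1-t)D)\big\}\in[-\infty,+\infty).
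\]
When $u(z)$ is finite, let $Y(z)$ be the compact set of maximizers, and
\[
h(z):=\max_{y\in Y(z)}\dim O(\hat y-z).
\]
A point $y\in Y(z)$ attaining this maximum is called \emph{maximal}.

If $a\in\mathcal U$ and $z\in a+C(\dom\cc)$ has time less than $1$, then $z\in\mathcal U$ and $u(z)\le u(a)+\bc(z-a)$. We call $(a,z)$ an \emph{optimal ray} if equality holds with finite values. In that case subadditivity and (F2) give
\begin{equation}\label{E_concat}
y\in Y(z)\quad\Longrightarrow\quad y\in Y(a),\quad O(z-a)\cup O(\hat y-z)\subset O(\hat y-a).
\end{equation}

\subsection{Regular points}

A point is \emph{regular} if it lies in an open segment $]a,\hat y[$ with $y\in Y(a)$ maximal.

\begin{lemma}\label{L_regular}
Let $y\in Y(a)$ be maximal, $O:=O(\hat y-a)$ and
\[
\Delta:=(a+\ri C(O))\cap(\hat y-\ri C(O)).
\]
Every $z\in\Delta$ is regular, $y$ is maximal in $Y(z)$, and $O(\hat y'-z)\subset O$ for all $y'\in Y(z)$. Every optimal ray $(z,z')$ has $z'-z\in C(O)$.
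\end{lemma}

\begin{proof}
Since $\bc$ is linear on $C(O)$,
\[
u(z)\ge\psi(y)-\bc(\hat y-z)=u(a)+\bc(z-a)\ge u(z).
\]
So $y\in Y(z)$ and $(a,z)$ is an optimal ray. For $y'\in Y(z)$, \eqref{E_concat} shows that $O(\hat y'-a)$ contains both $O$ and $O(\hat y'-z)$. By maximality it equals $O$. Hence $O(\hat y'-z)\subset O$, with equality for $y'=y$.

This applies also to the points of $\Delta$ lying just before $z$ on the line through $z$ and $\hat y$, so $z$ is regular. The last statement follows from \eqref{E_concat} applied to $(z,z')$.
\end{proof}

Thus a regular point $z$ determines a face $O$ and a plane $P=z+\operatorname{span}C(O)$. Let $Z_\a$ be the set of regular points with label $\a=(P,O)$. By the lemma, $Z_\a$ is relatively open in $P$. Moreover $u$ differs locally on $Z_\a$ by a constant from the linear extension of $\bc|_{C(O)}$. In particular, segments in $Z_\a$ with direction in $C(O)$ are optimal rays.

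\begin{remark}\label{R_borel}
The family $\{Z_\a,O_\a\}$ is Borel, also when $\cc,Y,\psi$ depend in a Borel way on a parameter. Indeed $\mathcal U$ and $u$ are defined by projecting sets with compact sections. On $Y(z)$ the function $\bc(\hat y-z)=\psi(y)-u(z)$ is both l.s.c.\ and u.s.c., hence continuous. The condition $\dim O(v)\ge k$ means that $\cc(v+w_i)+\cc(v-w_i)\le2\cc(v)$ for $k$ independent vectors $w_i$. So it defines a $\sigma$-compact subset of $Y(z)$. It follows that $h$ is Borel and that there is a Borel maximal selection $y(z)$. Finally, $z$ is regular iff $y(z)$ is maximal in $Y(z-\varepsilon(\hat y(z)-z))$ for some rational $\varepsilon>0$.
\end{remark}

\begin{proposition}\label{P_ae}
For $\LL^m$-a.e.\ $x$ such that $(0,x)\in\mathcal U$ and $u(0,x)$ is finite, the point $(0,x)$ is regular.
\end{proposition}

\begin{proof}
By the density theorem, it suffices to show that the regular points of $\{t=0\}$ have positive lower density at every such point $x_0$.

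Fix a closed ball $B\subset\inter\dom\cc$. For small $\varepsilon$, the points $a\in\{-\varepsilon\}\times(x_0-\varepsilon B)$ lie in $\mathcal U$ and have $u(a)$ finite. Let $v(a)$ be the velocity of $\hat y(a)-a$. It is bounded by a constant $R$ independent of $\varepsilon$. Choose a compact set $A$ of such points, of measure at least $\varepsilon^m|B|/(m+2)$, on which $h$ equals a constant $k$ and $u$, $v$, $\cc\circ v$ are continuous.

Let $\cc'\ge\cc$ be the l.s.c.\ convex function whose epigraph is the convex hull of $\{(v(a),s):a\in A,\ s\ge\cc(v(a))\}$. If $\cc'(v)=\cc(v)<\infty$, then $(v,\cc(v))$ is a convex combination of points $(v(a),\cc(v(a)))$. Hence $|v|\le R$ and, by (F2), $\dim O(v)\ge k$.

Transport $\LL^m\llcorner_A$ to time $\varepsilon$ by $a\mapsto a+2\varepsilon(1,v(a))$. We have $u(b)-u(a)\le\bc(b-a)\le\bc'(b-a)$, with equalities on this plan. So every $\bc'$-optimal plan with the same marginals is concentrated on optimal rays $(a,b)$ of speed at most $R$ with $\dim O(b-a)\ge k=h(a)$.

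For such a ray and $y\in Y(b)$, \eqref{E_concat} shows that $y$ is maximal in $Y(a)$, that $O(\hat y-a)=O(b-a)$, and that the midpoint of $[a,b]$ lies in the set $\Delta$ of Lemma \ref{L_regular}. The midpoints are therefore regular, and they are at distance $O(\varepsilon)$ from $(0,x_0)$. By Lemma \ref{L_area} with $\kappa=0$, they occupy measure at least $2^{-m}\varepsilon^m|B|/(m+2)$.
\end{proof}

\subsection{Regularity of the disintegration}

\begin{proposition}\label{P_step}
The directed partition $\{Z_\a,O_\a\}$ is analytic, with a constant depending only on $m$.
\end{proposition}

\begin{proof}
There are countably many cells with $h=m$, and on them we take $\rho=1$. Fix $h<m$ and put $n=m-h$.

\emph{Step 1: charts.} A chart consists of
\begin{itemize}
\item a splitting of the coordinates $z=(\zeta,w)\in\R^{1+h}\times\R^n$, with $t$ the first component of $\zeta$;
\item an open convex polytope $U\subset\R^{1+h}$ with rational vertices;
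\item a rational open ball $W\subset\R^h$.
\end{itemize}
Let $A$ be the Borel set of labels $\a$ such that $P_\a$ is the graph of an affine map $\ell_\a:\R^{1+h}\to\R^n$, the graph over $U$ lies in $Z_\a$, and the projection of $\ri C(O_\a)$ contains $C(W)$. There are countably many charts. Every closed segment in an $(h+1)$-dimensional cell, with direction in $\ri C(O_\a)$, lies over $U$ and has projected direction in $C(W)$ for some chart.

Let $\zeta_0,\zeta_1\in U$ with $\zeta_1-\zeta_0\in C(W)$. We claim that the pairs $(\ell_\a(\zeta_0),\ell_\a(\zeta_1))$, $\a\in A$, form a rigid set for the cost $\bc(\zeta_1-\zeta_0,\cdot)$, with $\phi,\psi$ given by $u$.

The inequality in \eqref{E_rigid} is clear, and it is an equality on the diagonal. If equality holds for $\a,\b$, Lemma \ref{L_regular} gives $(\zeta_1,\ell_\b(\zeta_1))\in P_\a$. Then the two cells meet, and $\a=\b$.

The fibre $\{\zeta_1-\zeta_0\}\times\R^n$ meets $C(O_\a)$ in a single point $q\in\ri C(O_\a)$. By (F2), the face of the restricted cost at this point is a singleton.

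Finally, write an interior point $p$ of $C(\dom\cc)$ as $p=p'+(0,w)$ with $p'\in\operatorname{span}C(O_\a)$. For small $\varepsilon>0$, the point $(q-\varepsilon p')+\varepsilon p$ is interior and lies in the fibre. So the restricted cost has a domain with nonempty interior, and the claim is proved.

\emph{Step 2: the density in a chart.} For $\zeta\in U$ and Borel $A'\subset A$, let $\sigma_\zeta(A'):=|\{\ell_\a(\zeta):\a\in A'\}|$. Suppose that $\zeta'-\zeta\in\pm C(W)$ and that the segment can be prolonged in $U$ by a length $\delta$ beyond $\zeta'$. Lemma \ref{L_concave} with $\kappa=0$ gives
\[
\sigma_{\zeta'}\ge\big(1+|\zeta'-\zeta|/\delta\big)^{-n}\sigma_\zeta.
\]
Since $C(W)$ contains a basis, it follows that locally $\sigma_{\zeta'}\le e^{K'|\zeta'-\zeta|}\sigma_\zeta$ for some $K'$.

Let $\sigma$ be one of these equivalent measures. Taking densities at rational $\zeta$ and extending by continuity, we get
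\begin{equation}\label{E_J}
\sigma_\zeta=J(\cdot,\zeta)\,\sigma\qquad\text{for every }\zeta\in U,
\end{equation}
with $J$ Borel and $\log J(\a,\cdot)$ locally Lipschitz.

Let $\zeta_t:=(1-t)\zeta_0+t\zeta_1$. Apply Lemma \ref{L_concave} on the sets $\{\kappa^nJ(\cdot,\zeta_0)\le J(\cdot,\zeta_1)\}$, for rational $\zeta_0,\zeta_1,t,\kappa$. By continuity, for $\sigma$-a.e.\ $\a$ the function $J(\a,\cdot)^{1/n}$ is concave on all segments in $U$ with direction in $C(W)$. In particular $J(\a,\zeta_t)\ge(2/3)^nJ(\a,\zeta_{1/2})$ for $t\in I$. Proposition \ref{P_anal} now gives, for $\sigma$-a.e.\ $\a$,
\begin{equation}\label{E_dir}
t\mapsto J(\a,\zeta_{1/2})/J(\a,\zeta_t)\quad\text{belongs to }\mathcal A_K.
\end{equation}
This holds first for rational segments, and then for all of them because $\mathcal A_K$ is closed.

The function in \eqref{E_dir} extends holomorphically to $|t-\frac12|\le1/(3K)$, where it stays within $\frac12$ of $1$. Cauchy's estimates for its reciprocal give \eqref{E_cauchy} for $J(\a,\cdot)$, with a new dimensional constant.

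To prove joint analyticity, let $f$ be a mollification of $1/J(\a,\cdot)$. By \eqref{E_dir}, locally $|\partial_{(1,v)}^jf|\le K_1^{j+1}j!$ for all $v\in W$, uniformly in the mollification. The left hand side is the modulus of a polynomial in $v$ of degree at most $j$. Its coefficients are positive integer multiples of the partial derivatives of $f$ of order $j$. The coefficients of such a polynomial are bounded by $K_2^j$ times its supremum on $W$, where $K_2$ depends only on $W$. So all derivatives of order $j$ are locally bounded by $K_1^{j+1}K_2^jj!$, and $J(\a,\cdot)$ is analytic.

\emph{Step 3: gluing.} Disintegrate $\LL^{m+1}\llcorner_Z=\int\xi_\a\,\eta(d\a)$, with $\eta$ finite. By \eqref{E_J} and Fubini's theorem, in each chart the same measure equals $\int J(\a,\zeta)\,d\zeta\,\sigma(d\a)$. By uniqueness of the disintegration, $\sigma\ll\eta$, and for $\eta$-a.e.\ $\a\in A$ the measure $\xi_\a$ equals $\frac{d\sigma}{d\eta}(\a)J(\a,\zeta)\,d\zeta$ over $U$.

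Hence, outside an $\eta$-negligible Borel set of labels, $\xi_\a=\rho\,dt\,d\HH^h$ with $\rho$ continuous on $Z_\a$, and in each chart $\rho$ is a nonnegative multiple of $J(\a,\cdot)$. Put $\rho=0$ for the remaining labels. Property (a) holds in every chart by \eqref{E_J}, hence globally. Property (b) is clear. Property (c) holds for $q\in\ri C(O_\a)$ by Step 2, and for all $q\in C(O_\a)$ by continuity.
\end{proof}

\section{Construction of the potentials}\label{S_pot}

Let $\pi\in\Pi(\mu,\nu)$ be a plan in $\R^m$, with $\mu\ll\LL^m$ and $Y:=\supp\nu$ compact. An u.s.c.\ function $\psi$ on $Y$ is a \emph{potential} for $\cc$ and $\pi$ if, for $\pi$-a.e.\ $(x,y)$,
\begin{equation}\label{E_good}
(0,x)\in\mathcal U,\quad u(0,x)\text{ is finite},\quad y\in Y(0,x).
\end{equation}
By Proposition \ref{P_ae} and Lemma \ref{L_regular}, $\pi$-a.e.\ pair then has $(0,x)$ in a cell $Z_\a$ and $y-x\in O_\a$.

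A \emph{$V$-chain in $\Gamma$} is a finite sequence $(x_i,y_i)\in\Gamma$ with $y_{i+1}-x_i\in V$.

\subsection{Convex constraints}

Let $D$ be closed and convex with nonempty interior, and let $\cc=\ind_D$. Call $\pi\in\Pi(\mu,\nu)$ \emph{admissible} if $y-x\in D$ $\pi$-a.e.

\begin{lemma}\label{L_constraint}
If an admissible plan exists, there is a bounded $\psi$ which is a potential for every admissible plan and has the following property.

Let $\pi$ be admissible, and let $\Gamma\subset\supp\pi$ be a carriage consisting of pairs satisfying \eqref{E_good}. If $(x,y),(x',y')\in\Gamma$, $h(0,x)=m$ and $u(0,x)=u(0,x')$, then an $(\inter D)$-chain in $\Gamma$ leads from $(x,y)$ to $(x',y')$. At each of its points $u(0,x_i)=u(0,x)$, and $h(0,x_i)=m$ except possibly at the last one.
\end{lemma}

\begin{proof}
For an open set $B$, let $A(B)$ be the closed set $\{x:x+\inter D\subset B\}$. If $x$ is a density point of $A(B)$ and $y\in x+D$, then $y-\inter D$ has positive density at $x$. It therefore meets $A(B)$, and $y\in B$. Thus $x+D\subset B$ for a.e.\ $x\in A(B)$, and consequently $\mu(A(B))\le\nu(B)$.

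Call $B$ \emph{saturated} if equality holds. This notion does not involve any plan. For each admissible $\pi$, it is equivalent to the implication
\[
(x,y)\in\supp\pi,\ y\in B\quad\Longrightarrow\quad x+\inter D\subset B.
\]
Let $\{U_k\}$ be a countable base of balls, and let $B_k$ be the smallest saturated open set containing $U_k$. It is the union of $U_k$ and of the sets $x_l+\inter D$, over all $(\inter D)$-chains $(x_i,y_i)_{i=1}^l$ in $\supp\pi$ with $y_1\in U_k$. Define
\[
\psi:=-\sum_{k\ge1}3^{-k}\chi_{B_k}.
\]
This function is u.s.c., and its value at a point determines which sets $B_k$ contain that point. For $\pi$-a.e.\ $(x,y)$ and every $k$, the condition $y\in B_k$ implies $x+D\subset B_k$. So $y$ maximizes $\psi$ on $x+D$, and $\psi$ is a potential.

Now let $(x,y),(x',y')$ be as in the statement. Since $h(0,x)=m$, there is $y''\in Y(0,x)$ with $y''\in x+\inter D$. Choose $k$ with $y''\in U_k\subset x+\inter D$. As $\psi(y'')=\psi(y')$, we have $y'\in B_k$. This gives the required chain with intermediate pairs in $\supp\pi$. The conditions are open and $\Gamma$ is dense in $\supp\pi$, so these pairs can be taken in $\Gamma$.

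Along the chain, $u(0,x_i)\ge\psi(y_{i+1})=u(0,x_{i+1})$. The end values agree, so all these numbers are equal. Hence $y_{i+1}\in Y(0,x_i)$ and $h(0,x_i)=m$.
\end{proof}

\subsection{Convex costs}

\begin{lemma}\label{L_cost}
Assume $\inter\dom\cc\ne\emptyset$. Let $\pi$ have a $\cc$-cyclically monotone carriage $\Gamma$, which is a countable union of compact sets on which $\cc(y-x)$ is finite and continuous. Assume that any two pairs of $\Gamma$ are joined, in both orders, by $(\dom\cc)$-chains in $\Gamma$. Then $\pi$ has a potential.
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)\in\Gamma$. On the projection $X$ of $\Gamma$, define the Rockafellar function
\[
\phi(x):=\inf\bigg\{\sum_{i=0}^{l-1}\big[\cc(y_{i+1}-x_i)-\cc(y_{i+1}-x_{i+1})\big]:(x_i,y_i)\in\Gamma,\ x_l=x\bigg\}.
\]
Chains from $(x_0,y_0)$ show that $\phi<+\infty$. Chains back to it, together with cyclical monotonicity, show that $\phi>-\infty$. The strict sublevel sets of $\phi$ are $\sigma$-compact. Appending one pair gives
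\begin{equation}\label{E_rock}
\phi(x)+\cc(y-x)\le\phi(x')+\cc(y-x'),\qquad(x,y)\in\Gamma,\ x'\in X.
\end{equation}
The function
\[
\psi(y):=\inf\big\{\phi(x')+\cc(y-x'):x'\in X,\ y-x'\in\inter\dom\cc\big\}
\]
is u.s.c. By \eqref{E_rock}, $\psi(y)\ge\phi(x)+\cc(y-x)$ on $\Gamma$.

Let $x\in X$ be a density point of $X$ at which $\phi$ is approximately continuous. Let $v=y-x$ belong to the closure of $\dom\cc$, and fix a closed ball $B\subset\inter\dom\cc$. For small $\varepsilon$, the ball $x+\varepsilon(v-B)$ contains a point $x_\varepsilon\in X$, which we can choose so that $\phi(x_\varepsilon)\to\phi(x)$. We have $y-x_\varepsilon\in\inter\dom\cc$ and
\[
\cc(y-x_\varepsilon)\le(1-\varepsilon)\cc(v)+\varepsilon\max_B\cc.
\]
Hence $\psi(y)<+\infty$ and $\psi(y)\le\phi(x)+\cc(y-x)$. So $(0,x)\in\mathcal U$, and \eqref{E_good} holds $\pi$-a.e., with $u(0,x)=\phi(x)$.
\end{proof}

In both lemmas, the strict sublevel sets of $\psi$ are obtained from the data by countable unions, finite intersections and projections of sets with $\sigma$-compact sections. The pair $(x_0,y_0)$ can be selected in a Borel way. Thus $\psi$ is jointly Borel when the data depend in a Borel way on a parameter.

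\section{Proof of Theorems \ref{T_main} and \ref{T_spacetime}}\label{S_proof}

We identify the plane $P_\a$ of a cell with $\R\times\R^h$, by an affine map which preserves time and is isometric on the slices.

\begin{lemma}\label{L_trans}
Let $\{Z_\a,D_\a\}$ be an analytic partition in $\R\times\R^d$. Let $\{Z'_\b,D'_\b\}$ be a directed partition such that each $Z'_\b$ lies in some $Z_\a$, with $D'_\b\subset D_\a$. Suppose that the cells contained in each $Z_\a$ form an analytic partition in $P_\a$, with a common constant. Then $\{Z'_\b,D'_\b\}$ is analytic, with a constant depending only on the two given ones.
\end{lemma}

\begin{proof}
Let $\rho,\eta$ belong to the first partition and $\rho^\a,\eta^\a$ to the partition in $P_\a$, and write $h'=\dim D'_\b$. For all $\a$ and $t$,
\begin{equation}\label{E_iter}
\rho\,\HH^h\llcorner_{(Z'\cap Z_\a)(t)}=\int\rho\rho^\a\,\HH^{h'}\llcorner_{Z'_\b(t)}\,\eta^\a(d\b).
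\end{equation}
The product $\rho\rho^\a$ satisfies (b). It satisfies (c) by Leibniz's rule and because a weighted geometric mean of nonnegative concave functions is concave.

It remains to normalize these densities measurably. Disintegrate $\LL^{d+1}\llcorner_{Z'}=\int\xi_\b\,\eta'(d\b)$, and write $\eta'=\int\eta'_\a\,\eta(d\a)$. Integrate \eqref{E_iter} in $t$ and use the uniqueness of the disintegration. For $\eta$-a.e.\ $\a$ and $\eta'_\a$-a.e.\ $\b$ we obtain
\[
\xi_\b=\kappa(\b)\rho\rho^\a\,dt\,d\HH^{h'},
\]
where $\kappa\eta'_\a=\eta^\a$ on the labels for which $\rho\rho^\a\not\equiv0$. The density $\rho'$ of $\xi_\b$, computed as a limit of averages on balls, is Borel. Set it equal to zero on a negligible Borel set containing the exceptional labels. Integrating \eqref{E_iter} in $\a$ gives (a) for $\rho',\eta'$.
\end{proof}

\subsection{The iteration}

An optimal plan of finite cost for a nonnegative l.s.c.\ cost has a cyclically monotone carriage \cite[Theorem 3.2]{AP}. We construct successive analytic partitions $\{Z_\a,D_\a\}$ such that
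\begin{itemize}
\item[(i)] for $\upi$-a.e.\ $(x,y)$ there is $\a$ with $(0,x)\in Z_\a$ and $y-x\in D_\a$;
\item[(ii)] $O(v)\subset D_\a$ for all $v\in D_\a\cap\dom\cc$.
\end{itemize}
We start from the single cell $\R\times\R^d$, with $D=\R^d$.

At each stage we disintegrate $\upi$ on the cells, and we discard a $\mu$-negligible Borel family of cells. By (a), the first marginal of the conditional plan $\upi_\a$ is absolutely continuous in $P_\a(0)$. Its second marginal has compact support. By (ii), the faces of $\cc_\a:=\cc+\ind_{D_\a}$ are faces of $\cc$.

A cell with $h=0$ is declared \emph{final}; its set $D_\a$ is a face of $\cc$. A cell with $h\ge1$ is treated as follows, working in $P_\a$. Let $D$ be the closure of $\dom\cc_\a$.

If $\dim D<h$, cut the cell along the translates of $\operatorname{span}C(D)$, and give the set $D$ to the pieces. By Fubini's theorem this is an analytic partition of the cell. Otherwise perform three refinements.
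\begin{enumerate}
\item Apply Section \ref{S_part} to the cost $\ind_D$ and the potential of Lemma \ref{L_constraint}, and intersect the new cells with the old one. On the cell of full dimension $h$ the function $u$ is locally constant. Split this cell into the countably many level sets of $u$.
\item On each of these level sets with positive mass, Lemma \ref{L_constraint} provides the chains required in Lemma \ref{L_cost}. Here we use a cyclically monotone carriage of good pairs with regular initial points, made $\sigma$-compact by Lusin's theorem. Apply Section \ref{S_part} to $\cc_\a$ and the resulting potential, and intersect again. The new sets of directions are faces of $\cc$.
\item On each cell which still has dimension $h$, repeat (1) with its face in place of $D$. The resulting cells of dimension $h$ are declared \emph{final}.
\end{enumerate}

Each refinement is Borel, by Remark \ref{R_borel} and the end of Section \ref{S_pot}. It is analytic by Proposition \ref{P_step} and Lemma \ref{L_trans}. It preserves (i), because we use potentials. It preserves (ii), because the new set of directions is $D$, an extremal face of $D$, a face of $\cc$, or an extremal face of a face of $\cc$.

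After one round, every cell is final or has smaller dimension. After at most $d$ rounds all cells are final. We put $O_\a:=D_\a$, which is a face of $\cc$.

Remove from each cell the components where $\rho=0$. By (a) this removes a negligible subset of each slice. Keep only the cells which meet $\{t=0\}$, and set $S_\a:=Z_\a(0)$. This proves Theorem \ref{T_spacetime} and Points (1)--(3) of Theorem \ref{T_main}.

\subsection{Optimality and indecomposability}

Let $\pi\in\Pi(\mu,\{\underline\nu_\a\})$. For a given $\a$, glue $\upi_\a$ and $\pi_\a$ along their first marginal. We obtain random displacements $v$ and $v'$, with $v\in O_\a$. Since $\nu$ has compact support and the second marginals agree, $v'-v$ is bounded and has mean zero.

If $v'\in O_\a$ a.s., then $\mathbb E\cc(v')=\mathbb E\cc(v)$, because $\cc$ is affine on $O_\a$. If this holds for a.e.\ $\a$, then $\pi$ is optimal.

Conversely, let $\pi$ be optimal. Then $\mathbb E\cc(v')=\mathbb E\cc(v)<\infty$ for a.e.\ $\a$, since otherwise exchanging the conditional plans on a set of labels would lower the cost. The face of $\epi\cc$ above $O_\a$ is the last term of a finite sequence
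\[
F_0=\epi\cc,\qquad F_i=F_{i-1}\cap\{\ell_i=0\},
\]
with $\ell_i$ affine and nonnegative on $F_{i-1}$. We have
\[
\mathbb E\,\ell_i(v',\cc(v'))=\mathbb E\big[\ell_i(v',\cc(v'))-\ell_i(v,\cc(v))\big]=0.
\]
By induction $(v',\cc(v'))\in F_i$ a.s.\ for all $i$, so $v'\in O_\a$ a.s. This proves Point (4).

For Point (5), let $\Gamma$ be a carriage of such an optimal $\pi$. Remove from $\Gamma$ the negligible set of pairs which do not satisfy $x\in S_\a$, $y-x\in O_\a$ for some $\a$. This already settles the cells with $h=0$.

A final cell with $h\ge1$ was produced by refinement (3) inside a cell $Z_\b$ with the same face. The conditional plan $\pi_\b$ has the same marginals as $\upi_\b$, and it is admissible for this face by Point (4). Hence the potential used in (3) is also a potential for $\pi_\b$. Remove from $\Gamma$ the pairs which are not in $\supp\pi_\b$ or fail \eqref{E_good}, together with a negligible family of cells $Z_\b$. What remains has full $\pi_\b$-measure in each remaining $Z_\b$.

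Let $N$ be the complement of the projection of the remaining set. By Lemma \ref{L_constraint}, any two points of $S_\a\setminus N$ are joined in both orders by $O_\a$-chains in $\Gamma$, and these chains stay in $S_\a$. Together they form the required cycle. \qed

\subsection{The case of an unbounded target}

\begin{example}\label{Ex_unbounded}
Let $U\subset\R^2$ be the open unit disc. Choose compact convex sets $\bar U\subset V_1\subset V_2\subset\dots$ whose interiors exhaust $\R^2$, and points $p_k\in V_k$, such that
\[
|p_1|>3,\qquad|p_{k+1}|>|p_k|+2,\qquad|V_k\cap\bar B(p_k,2)|<2^{-k}.
\]
For instance, let $V_k$ be the convex hull of a large disc and of a much more distant point $p_k$. The cost
\[
\cc:=\dist(\cdot,\bar U)^2+\sum_km_k\dist(\cdot,V_k),\qquad m_k>0,
\]
is finite, convex and superlinear. The number $s_k:=\cc(p_k)+1$ depends only on $m_1,\dots,m_{k-1}$. So we can choose $m_k$ recursively, so large that $|\{\cc<s_k\}\cap\bar B(p_k,2)|<2^{-k}$.

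Let $\{x_k\}_{k\ge1}$ be dense in $U$. Put $y_k:=x_k+p_k$, $y_0:=0$ and $s_0:=0$. The open set
\[
G_k:=\{x\in U:\cc(y_k-x)<s_k\},\qquad k\ge1,
\]
contains $x_k$ and has area less than $2^{-k}$. Thus $G:=\bigcup_kG_k$ is open and dense in $U$, while $|U\setminus G|>0$.

Almost every $x\in U$ lies in only finitely many $G_k$, so there is a least index $k(x)\ge0$ maximizing $s_k-\cc(y_k-x)$. Choose a probability $\mu$ equivalent to $\LL^2\llcorner_U$ with $\int s_{k(x)}\,d\mu<\infty$. By duality, the map $T(x):=y_{k(x)}$ is optimal from $\mu$ to $\nu:=T_\sharp\mu$, and its cost is finite. We have $T=0$ on $U\setminus G$, and $|T(x)-x|>1$ a.e.\ on $G$.

Suppose that a partition satisfies Points (1), (2) and (4) of Theorem \ref{T_main} for this plan. The only face of $\cc$ which meets $U$ is $\bar U$. Hence a.e.\ point of $U\setminus G$ lies in an open cell with face $\bar U$. Such a cell contains a nonempty open subset of $G$, on which $T(x)-x\notin\bar U$ a.e. This contradicts (4).
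\end{example}

\end{document}
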